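\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\Co}{\operatorname{co}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On entropy solutions of scalar conservation laws with an arbitrary locally bounded flux}
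\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We define entropy solutions (e.s.) of a scalar conservation law whose flux vector is merely locally bounded, and prove that the Cauchy problem with any bounded initial function has the largest and the smallest e.s. This was known for fluxes with one-sided limits at every point, for which our notion of e.s. is the usual one. The extremal solutions depend on the data monotonically and contractively in $L^1$, and they coincide for periodic data. We show that they also coincide for integrable data if the flux is continuous at zero and all but two of its components are continuous and monotone. In the plane only continuity at zero is required, which settles the two-dimensional case of a uniqueness problem of Andreianov, B\'enilan and Kruzhkov. A jump of the flux at zero always destroys uniqueness.
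\end{abstract}

\section{Introduction}
Let $\Pi=\R_+\times\R^n$, $\R_+=(0,+\infty)$. We study in $\Pi$ the Cauchy problem
\begin{equation}\label{C}
u_t+\div_x\varphi(u)=0,\qquad u(0,x)=f(x)\in L^\infty(\R^n).
\end{equation}
The flux vector $\varphi=(\varphi_1,\ldots,\varphi_n):\R\to\R^n$ is assumed to be bounded on bounded sets. It need not even be measurable.

When $\varphi$ is jump continuous, that is, has one-sided limits everywhere, one fills in the jumps by segments and describes the resulting curve by continuous functions $u=b(v)$, $\varphi=g(v)$ with monotone $b$, see \cite{BGMS11,Pan22}. Some filling is unavoidable, since otherwise a Riemann problem may have no solution \cite[Example~4.1]{Pan22}. However, such a parametrization exists only for jump continuous fluxes. There is none for $\sin(1/u)$ or for the indicator function of a Cantor set. We will replace $g$ by a multi-valued map, and its continuity by a symmetry between the left and the right limits.

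Denote by $\Phi(u\pm)$ the convex hull of the set of partial limits of $\varphi(s)$ as $s\to u\pm$. These are nonempty convex compact sets. Let
$$
D=\{\ u\in\R \ | \ \Phi(u-)\ne\Phi(u+)\ \mbox{ or }\ \varphi(u)\notin\Phi(u+)\ \}.
$$
The following fact goes back to W.\,H.~Young \cite{Yo}.

\begin{lemma}\label{lem1}
The set $D$ is at most countable.
\end{lemma}

\begin{proof}
For an open ball $B\subset\R^n$ with rational center and radius, let $E_B$ be the closure of $\varphi^{-1}(B)$. At most countably many points of $E_B$ are isolated from one side. Let $u$ be such a point for no $B$, and let $p$ be either $\varphi(u)$ or a partial limit of $\varphi$ at $u$. If $p\in B$ then $u\in E_B$. So $u$ is approached from both sides by points of $E_B$, and hence by points of $\varphi^{-1}(B)$. Thus $p$ is a partial limit from both sides, and $u\notin D$.
\end{proof}

As in \cite[Lemma~1.1]{Pan22}, we enumerate $D=\{u_j\}$ and let $b$ be the generalized inverse of the function $u+\sum_{u_j<u}2^{-j}$. Then $b$ is continuous and nondecreasing, $b(\R)=\R$, and $b^{-1}(u)$ is a nondegenerate segment exactly when $u\in D$. If $b(v)=u\notin D$, we put $G(v)=\Phi(u+)$. If $u\in D$ and $b^{-1}(u)=[a-\delta,a+\delta]$, we put
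$$
G(a\pm s\delta)=(1-s)\varphi(u)+s\,\Phi(u\pm),\qquad 0\le s\le1 .
$$
The map $G$ is locally bounded and has convex compact values. Its graph is denoted by $\Gamma=\{(v,z)\,|\,z\in G(v)\}$.

\begin{lemma}\label{lem2}
The set $\Gamma$ is closed. For every $k\in\R$ the set $G(k)$ is the convex hull of all $p$ such that $(k,p)$ is a limit of points $(k_j,p_j)\in\Gamma$ with $k_j>k$. The same is true with $k_j<k$.
\end{lemma}

\begin{proof}
We consider limits from the right, the other case being symmetric. Let $u=b(k)$. If $k<\max b^{-1}(u)$ then $G$ is right continuous at $k$ in the Hausdorff metric. Otherwise $G(k)=\Phi(u+)$. If $u<b(v)<u+\delta$ then $G(v)$ lies in the closed convex hull of $\varphi((u,u+\delta))$, and these hulls shrink to $\Phi(u+)$ as $\delta\to0$. So all the limits $p$ belong to $G(k)$. Conversely, each value $\varphi(s)$ belongs to $G(v)$ for some $v\in b^{-1}(s)$. Hence every partial limit of $\varphi$ at $u+$ is one of the limits $p$.
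\end{proof}

We say that a function $u\in L^\infty(\Pi)$ is \emph{represented} by a weakly measurable family $\nu=\nu_{t,x}$ of probability measures if these measures are supported in a common compact subset of $\Gamma$ and $b(v)=u(t,x)$ on $\supp\nu_{t,x}$ for a.e. $(t,x)$. We write $s^\pm=\max(\pm s,0)$, $\bar z=\int z\,d\nu$, and for $(k,p)\in\Gamma$
$$
\chi_k^\pm=\nu\{\pm(v-k)>0\},\qquad X^\pm_{k,p}=\pm\int_{\pm(v-k)>0}(z-p)\,d\nu(v,z).
$$
It is convenient to allow a source $h\in L^\infty(\Pi)$:
\begin{equation}\label{B}
u_t+\div_x\varphi(u)=h,\qquad u(0,x)=f(x).
\end{equation}

\begin{definition}\label{def1}
A function $u$ represented by $\nu$ is a \emph{subsolution} (upper signs) or a \emph{supersolution} (lower signs) of (\ref{B}) if for all $(k,p)\in\Gamma$ and all nonnegative $\psi\in C_0^1(\bar\Pi)$
\begin{equation}\label{ent}
\int_\Pi\bigl[(u-b(k))^\pm\psi_t+X_{k,p}^\pm\cdot\nabla_x\psi\pm\chi_k^\pm h\psi\bigr]dtdx+\int_{\R^n}(f-b(k))^\pm\psi(0,x)dx\ge0 .
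\end{equation}
It is an \emph{entropy solution} (e.s.) if both inequalities hold with the same $\nu$.
\end{definition}

Taking $|k|$ large, we see that an e.s. satisfies $u_t+\div_x\bar z=h$, with the initial function $f$, in the weak sense. Along with (\ref{C}) we will use the resolvent equation
\begin{equation}\label{R}
u+\div_x\varphi(u)=f\in L^\infty(\R^n).
\end{equation}
A function $u(x)$ is a subsolution, a supersolution or an e.s. of (\ref{R}) if it is one of (\ref{B}) with $h=f-u$, initial function $u$, and $\nu$ independent of $t$. The inequalities (\ref{ent}) then read
\begin{equation}\label{entR}
\div X^\pm_{k,p}\le\pm\chi_k^\pm(f-u)\quad\mbox{in }\D'(\R^n).
\end{equation}

\begin{remark}\label{rem1}
If $\varphi$ is jump continuous then $D$ is its discontinuity set and $G(v)=\{g(v)\}$, where $(b,g)$ is the parametrization of \cite{Pan22}. For $h=0$ the sum of the two inequalities (\ref{ent}) is the entropy condition of that paper. Conversely, (\ref{ent}) is recovered from this sum by adding or subtracting the equation. So Definition~\ref{def1} coincides with \cite[Definition~1.1]{Pan22} in this case, and with Kruzhkov's definition \cite{Kr} for continuous $\varphi$.
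\end{remark}

\begin{remark}\label{rem2}
The definition is not affected by an increasing homeomorphic change of the parameter $v$. It is invariant under translations and orthogonal changes of $x$, and under adding constants to $u$ and to $\varphi$. The \emph{reflection} $u\to-u$, $\varphi(u)\to-\varphi(-u)$, $(v,z)\to(-v,-z)$ interchanges subsolutions and supersolutions.
\end{remark}

\begin{remark}
Discontinuities of the second kind may act as a diffusion. Let $n=1$, and let $\varphi$ equal $g_1$ at rational points and $g_2$ at irrational ones, where $g_1<g_2$ are continuous. Then $D=\emptyset$ and $G=[g_1,g_2]$. For smooth $u,\bar z$ condition (\ref{ent}) requires $\bar z=g_1(u)$ where $u_x>0$ and $\bar z=g_2(u)$ where $u_x<0$. This is the gradient-dependent flux of \cite{ABS,BS}. For $g_1=-1$, $g_2=1$ it gives the total variation flow.
\end{remark}

Already for a continuous flux an e.s. of (\ref{C}) need not be unique if $n>1$ \cite{KrPa1}. The largest and the smallest e.s. were constructed for such fluxes in \cite{ABK} for data vanishing at infinity, and in \cite{Pan02} for all bounded data. Panov \cite{Pan22} extended this to jump continuous fluxes, proved uniqueness for periodic data, and gave an example of non-uniqueness with integrable data and a jump of $\varphi$ at zero. For integrable data uniqueness is known under additional assumptions. These include H\"older continuity at zero with exponent $(n-1)/n$ \cite{Sz,BGMS11}, restrictions on the moduli of continuity of the components \cite{KrPa2}, and continuity of $\varphi$ together with monotonicity of $n-1$ components \cite{ABK}. Whether continuity alone suffices was left open in \cite{ABK}. To our knowledge this has remained open even for $n=2$.

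Our results are as follows.
\begin{itemize}
\item For every locally bounded flux and every $f\in L^\infty(\R^n)$ problem (\ref{C}) has the largest and the smallest e.s. They are monotone and $L^1$-contractive with respect to $f$ (Theorem~\ref{th2}, Corollary~\ref{cor1}), and they coincide for periodic $f$ (Theorem~\ref{th3}).
\item They coincide for $f\in L^1\cap L^\infty$ if $\varphi$ is continuous at zero and $n-2$ of its components are continuous and monotone (Theorem~\ref{th4}). For $n\le2$ the second condition is void.
\item For $n\le2$ and jump continuous $\varphi$, continuity at zero is necessary and sufficient for uniqueness for all such data (Corollary~\ref{cor2}).
\end{itemize}
We do not settle the problem of \cite{ABK} for an arbitrary continuous flux in dimension $n\ge3$.

The comparison on sets of finite measure and the construction of the largest e.s. from data that are large at infinity follow \cite{Pan02,Pan22}. Lemma~\ref{lem2} is what makes them work without a continuous parametrization. The ideas of passing to the resolvent equation and of treating monotone components like time come from \cite{ABK}. The main new step is Proposition~\ref{pro5}. It shows that in the plane the flux lost at infinity is asymptotically an anisotropic perimeter of the convex hull of a level set, and is therefore monotone.

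\section{Basic properties of e.s.}

We treat (\ref{C}) and (\ref{R}) together and call $f$ the data in both cases. Let $\Pi_T=(0,T)\times\R^n$ and $\|w\|=\esssup_{t>0}\int|w(t,x)|dx$. The open ball $\{|x|<R\}$ is denoted by $B_R$. We fix $\rho\in C_0^\infty(B_2)$ with $0\le\rho\le1$, $\rho=1$ on $B_1$, and put $\rho_R(x)=\rho(x/R)$. By reflection, every statement about subsolutions has a counterpart for supersolutions.

A subsolution of (\ref{C}) satisfies
\begin{equation}\label{ini}
\esslim_{t\to0}(u(t,\cdot)-f)^+=0\quad\mbox{in }L^1_{loc}(\R^n).
\end{equation}
Indeed, let $0\le\psi\in C_0^1(\R^n)$ and $\kappa\in\R$. By (\ref{ent}), $\int(u(t)-\kappa)^+\psi\le\int(f-\kappa)^+\psi+Ct$ for a.e. $t$. So the essential upper limit of $\int(u(t)-f)^+\psi$ is at most $\int|f-\kappa|\psi$. It remains to sum over a fine partition of unity, with a suitable $\kappa$ for each of its elements.

\begin{proposition}\label{pro1}
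A subsolution of (\ref{C}) or (\ref{R}) satisfies $u\le\esssup f$ a.e. A supersolution satisfies $u\ge\essinf f$ a.e.
\end{proposition}

\begin{proof}
Let $\kappa\ge M=\esssup f$ and $k=\max b^{-1}(\kappa)$. Then $\chi_k^+=\one_{u>\kappa}$ and $|X^+_{k,p}|\le C\one_{u>\kappa}$, with $C$ independent of $\kappa$. Put $w=\exp(-\eps\sqrt{1+|x|^2})$ and $I(\kappa)=\int_{\Pi_T}\one_{u>\kappa}w$. Test (\ref{ent}) with $(T-t)^+w$, or (\ref{entR}) with $w$. In both cases we get
$$
\delta I(\kappa+\delta)\le\int_{\Pi_T}(u-\kappa)^+w\le C_T\,\eps I(\kappa),\qquad\delta>0 .
$$
Since $I(M)=O(\eps^{-n})$, after $n+1$ steps we find $I(M+(n+1)\delta)=O(\eps)$. Now let $\eps\to0$, and then $\delta\to0$.
\end{proof}

\begin{proposition}\label{pro2}
Let $u_1$ be a subsolution and $u_2$ a supersolution of (\ref{B}) with sources $h_1,h_2$. Then there are a measurable function $\theta$ with values in $[0,1]$ and a field $Q\in L^\infty(\Pi,\R^n)$ such that
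\begin{equation}\label{kato}
\partial_t(u_1-u_2)^++\div_xQ\le\theta(h_1-h_2)\quad\mbox{in }\D'(\Pi).
\end{equation}
Here $\theta=1$ a.e. on $\{u_1>u_2\}$, while $\theta=0$ and $Q=0$ a.e. on $\{u_1<u_2\}$. If a component $\varphi_m$ is continuous and nondecreasing then $Q_m=(\varphi_m(u_1)-\varphi_m(u_2))^+$.
\end{proposition}

\begin{proof}
We double the variables as in \cite{Kr,Pan96}. Let $\nu^1,\nu^2$ represent $u_1,u_2$. For $y,y'\in\Pi$ put
$$
(\Theta,\mathcal Q)(y,y')=\iint_{v>v'}(1,z-z')\,d\nu^1_y(v,z)\,d\nu^2_{y'}(v',z').
$$
Take $\psi(y)\varrho_\eps(y-y')$ as the test function, where $0\le\psi\in C_0^\infty(\Pi)$ and $\varrho_\eps$ is a standard mollifier. Write (\ref{ent}) for $u_1$ with $(k,p)=(v',z')$ and integrate with respect to $d\nu^2_{y'}dy'$. Write it for $u_2$ with $(k,p)=(v,z)$ and integrate with respect to $d\nu^1_ydy$. The same kernels $\Theta,\mathcal Q$ occur both times, and the sum is
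$$
\iint\bigl[(u_1(y)-u_2(y'))^+\psi_t+\mathcal Q\cdot\nabla_x\psi+\Theta\,(h_1(y)-h_2(y'))\psi\bigr]\varrho_\eps(y-y')\,dydy'\ge0 .
$$
Let $(\theta,Q)$ be a weak-$*$ limit point of $\int(\Theta,\mathcal Q)(y,y')\varrho_\eps(y-y')dy'$ as $\eps\to0$. Since translations are continuous in $L^1_{loc}$, we obtain (\ref{kato}).

We have $\Theta=1$ if $u_1(y)>u_2(y')$, and $(\Theta,\mathcal Q)=0$ if $u_1(y)<u_2(y')$. At Lebesgue points of $u_2$ this gives the stated values of $\theta$ and $Q$. Finally, if $\varphi_m$ is continuous and nondecreasing then $z_m=\varphi_m(b(v))$ on $\Gamma$, so that $\mathcal Q_m=(\varphi_m(u_1(y))-\varphi_m(u_2(y')))^+$.
\end{proof}

\begin{proposition}\label{pro3}
Let $u_1$ be a subsolution and $u_2$ a supersolution of (\ref{C}), or of (\ref{R}), with data $f_1,f_2$. If the set $\{u_1\ge u_2\}$ has finite measure in each $\Pi_T$ then
$$
\|(u_1-u_2)^+\|\le\|(f_1-f_2)^+\|_1 .
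$$
\end{proposition}

\begin{proof}
Test (\ref{kato}) with $\alpha(t)\rho_R(x)$. The field $Q$ is integrable over $\Pi_T$, so its contribution is $O(1/R)$. For problem (\ref{C}), using (\ref{ini}) and its counterpart, we get for a.e. $t$
$$
\int(u_1(t)-u_2(t))^+\rho_R\,dx\le\|(f_1-f_2)^+\|_1+O(1/R).
$$
For problem (\ref{R}) the time derivative vanishes and $\theta(h_1-h_2)\le(f_1-f_2)^+-(u_1-u_2)^+$, which gives the same inequality. Let $R\to\infty$.
\end{proof}

Let $(b_r,\Gamma_r)$, $r\in\N$, correspond to fluxes $\varphi^r$, with any parametrizations allowed by Remark~\ref{rem2}. We write $(b_r,\Gamma_r)\to(b,\Gamma)$ if the following holds. The functions $b_r$ converge to $b$ locally uniformly, and the maps $G_r$ are locally bounded uniformly in $r$. Every point of $\Gamma$ is a limit of points $y_r\in\Gamma_r$, and all limit points of sequences $y_r\in\Gamma_r$ belong to $\Gamma$.

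\begin{proposition}\label{pro4}
Let $(b_r,\Gamma_r)\to(b,\Gamma)$, and let $u_r$ be e.s. of (\ref{C}), or of (\ref{R}), with fluxes $\varphi^r$ and data $f_r$. If $u_r,f_r$ are uniformly bounded and converge in $L^1_{loc}$ to $u,f$ then $u$ is an e.s. with flux $\varphi$ and data $f$.
\end{proposition}

\begin{proof}
The representing measures $\nu^r$ are supported in a common compact set. By the weak compactness of such families \cite{Ta}, a subsequence converges to a family $\nu$, in the sense that $\int q\,d\nu^r\rightharpoonup\int q\,d\nu$ weakly-$*$ for all continuous $q$. Clearly, $\nu$ is supported in $\Gamma$ and represents $u$.

Given $(k,p)\in\Gamma$, choose points of $\Gamma_r$ converging to it and pass to the limit in the subsolution inequality. The integrands defining $\chi^+_k$ and $X^+_{k,p}$ are discontinuous only at $v=k$. Cutting off a small neighborhood of this value, we obtain (\ref{ent}) with $\chi_k^+$ and $X^+_{k,p}$ perturbed by terms bounded by $C\nu\{v=k\}$.

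To remove the perturbation, apply this result to points $(k_j,p_j)\to(k,p)$ of $\Gamma$ with $k_j>k$. Then $\nu\{v=k_j\}\to0$, $\chi^+_{k_j}\to\chi_k^+$ and $X^+_{k_j,p_j}\to X^+_{k,p}$ pointwise and boundedly. So (\ref{ent}) holds exactly at every such limit $(k,p)$. The inequality is affine in $p$, and by Lemma~\ref{lem2} it holds for all $p\in G(k)$. The supersolution inequality is obtained in the same way with $k_j<k$.
\end{proof}

\section{Construction of e.s.}

We rely on the classical theory for a smooth flux, due to Kruzhkov \cite{Kr} for (\ref{C}) and to Crandall \cite{Cr} for (\ref{R}). For $f\in L^1\cap L^\infty$ each of these problems has an e.s. $u$. The map $f\mapsto u$ commutes with translations, takes $0$ to $0$, and is nonexpansive from $L^1$ to the norm $\|\cdot\|$.

\begin{theorem}\label{th1}
Let $c\in\R$ and $f-c\in L^1\cap L^\infty$. Then each of the problems (\ref{C}), (\ref{R}) has an e.s. $u$ with $\|u-c\|\le\|f-c\|_1$.
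\end{theorem}

\begin{proof}
We may assume $c=0$. For each segment $I=[j/r,(j+1)/r]$, $j\in\Z$, choose a finite $1/r$-net of $G(I)$ and assign its elements to distinct interior points of $I$. Interpolate linearly between all these nodes, and let $g_r$ be a smooth function within $1/r$ of the result. Then $g_r(v)$ is within $1/r$ of $\Co G([v-2/r,v+2/r])$. Since $\Gamma$ is closed and $G$ has convex values, all limit points of the graphs $\Gamma_r$ of $g_r$ lie in $\Gamma$. By the choice of the nets, every point of $\Gamma$ is approached. Let $b_r(v)=(b*\varrho_{1/r})(v)+v/r$. Then $\varphi^r=g_r\circ b_r^{-1}$ is smooth and $(b_r,\Gamma_r)\to(b,\Gamma)$.

Let $u_r$ be the classical e.s. with flux $\varphi^r$ and data $f$. The functions $u_r$ and $\varphi^r(u_r)$ are uniformly bounded, $\|u_r\|\le\|f\|_1$, and
$$
\|u_r(\cdot,\cdot+y)-u_r\|\le\|f(\cdot+y)-f\|_1,\qquad y\in\R^n .
$$
Hence the $x$-mollifications of $u_r$ at scale $\eps$ tend to $u_r$ in $\|\cdot\|$ as $\eps\to0$, uniformly in $r$. For fixed $\eps$ they are Lipschitz in $(t,x)$ uniformly in $r$; for (\ref{C}) the bound in $t$ comes from the equation. Therefore a subsequence of $u_r$ converges in $L^1_{loc}$. The limit is an e.s. by Proposition~\ref{pro4}, and the estimate follows from Fatou's lemma.
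\end{proof}

\section{The largest and the smallest e.s.}

\begin{theorem}\label{th2}
Let $\varphi$ be locally bounded and $f\in L^\infty(\R^n)$. Then each of the problems (\ref{C}), (\ref{R}) has the largest e.s. $u_+$ and the smallest e.s. $u_-$. Moreover, for every subsolution $u_1$ with data $f_1$ and every supersolution $u_2$ with data $f_2$
\begin{equation}\label{main}
\|(u_1-u_+)^+\|\le\|(f_1-f)^+\|_1,\qquad\|(u_--u_2)^+\|\le\|(f-f_2)^+\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $M\ge\|f\|_\infty$ and put $M_r=M+1/r$. Let $f^r=f$ in $B_r$ and $f^r=M_r$ outside $B_r$. By Theorem~\ref{th1} there is an e.s. $u^r$ with data $f^r$ and $\|u^r-M_r\|<\infty$.

Let $u_1$ be a subsolution with $\esssup f_1\le M_r-\delta$, $\delta>0$. By Proposition~\ref{pro1}, the set $\{u_1\ge u^r\}$ lies in $\{M_r-u^r\ge\delta\}$, so it has finite measure in each $\Pi_T$. Proposition~\ref{pro3} yields
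\begin{equation}\label{cmp}
\|(u_1-u^r)^+\|\le\|(f_1-f^r)^+\|_1 .
\end{equation}
Taking $u_1=u^{r+1}$, we get $u^{r+1}\le u^r$. Also $u^r\ge-M$. Hence $u^r$ decreases to a function $u_+$, which is an e.s. with data $f$ by Proposition~\ref{pro4}. Since $f^r\ge f$, in the limit (\ref{cmp}) gives the first inequality in (\ref{main}) whenever $f_1\le M$. In particular $u_+$ is the largest e.s. So it does not depend on $M$, and the restriction $f_1\le M$ can be dropped. The solution $u_-$ is obtained by reflection.
\end{proof}

\begin{corollary}\label{cor1}
The maps $f\mapsto u_+$ and $f\mapsto u_-$ preserve order, commute with translations, and satisfy $\|u_\pm-\tilde u_\pm\|\le\|f-\tilde f\|_1$. Every e.s. $u$ satisfies $\|u-c\|\le\|f-c\|_1$ for all $c\in\R$.
\end{corollary}

\begin{proof}
Translations preserve the set of e.s. and its order. The rest follows from (\ref{main}), because by Proposition~\ref{pro1} the only e.s. with constant data $c$ is $u\equiv c$.
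\end{proof}

\section{The case of periodic data}

\begin{theorem}\label{th3}
If $f$ is periodic with respect to a lattice of rank $n$ then an e.s. of (\ref{C}) is unique.
\end{theorem}

\begin{proof}
We argue as in \cite[Theorem~5.1]{Pan22}. By Corollary~\ref{cor1} the function $w=u_+-u_-\ge0$ is periodic in $x$. It is a weak solution of $w_t+\div_x(\bar z_+-\bar z_-)=0$ with zero initial data and bounded $\bar z_\pm$. Hence
\begin{equation}\label{mass}
\int w(t,x)\rho_R(x)dx\le\frac CR\int_0^t\!\!\int_{B_{2R}}|\bar z_+-\bar z_-|\,dxds\qquad\mbox{for a.e. }t>0 .
\end{equation}
The right side is $O(R^{n-1})$. Dividing by $R^n$ and letting $R\to\infty$, we find that $w(t,\cdot)$ has zero mean. Thus $w=0$.
\end{proof}

\section{The case of integrable data}

\begin{theorem}\label{th4}
Let $\varphi$ be locally bounded and continuous at a point $c$. If $n\ge3$, assume also that $\varphi_3,\ldots,\varphi_n$ are continuous and monotone. Then an e.s. of (\ref{C}) is unique whenever $f-c\in L^1\cap L^\infty$.
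\end{theorem}

In the proof we assume that $c=0$ and $\varphi(0)=0$. Since $0\notin D$, we may also assume $b^{-1}(0)=\{0\}$. Then $G(v)$ shrinks to $G(0)=\{0\}$ as $v\to0$.

The case $n=1$ is simple. For each $\delta>0$ we have $|\bar z_\pm|\le\delta+C_\delta|u_\pm|$, and $\|u_\pm\|<\infty$. So the right side of (\ref{mass}), whose derivation does not use periodicity, tends to zero as $R\to\infty$.

\subsection{The resolvent equation in the plane.}

In this subsection $n=2$, and $J_\pm f$ denote the extremal e.s. of (\ref{R}). Let $f\in L^1\cap L^\infty$, and let $U$ be an e.s. of (\ref{R}) with a fixed representing family $\nu$. By Corollary~\ref{cor1}, $U\in L^1$. We write $X_{k,p}$ for $X^+_{k,p}$. By (\ref{entR}),
$$
\mu_{k,p}=\chi_k^+(f-U)-\div X_{k,p}
$$
is a nonnegative measure. It has no atoms: $X_{k,p}$ is bounded, so the measure of a small disc of radius $s$ is $O(s)$. If $k>0$ then $X_{k,p}$ vanishes outside the set $\{U\ge b(k)\}$ of finite measure, and therefore
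$$
\mu_{k,p}(\R^2)=\int\chi_k^+(f-U)\,dx .
$$
As $k\downarrow0$, we have $p\to0$, $\chi_k^+\to\one_{U>0}$ and $X_{k,p}\to X:=X_{0,0}$ pointwise and boundedly. Thus $\mu_{k,p}\to\mu:=\mu_{0,0}$ on compactly supported continuous functions, and $\mu$ is finite. Consequently $\div X=\one_{U>0}(f-U)-\mu$ is a finite signed measure. Its total mass
$$
\Lambda(U)=(\div X)(\R^2)
$$
is the flux that the positive part of $U$ loses at infinity. If $\zeta$ is smooth and $1-\zeta$ has compact support then
\begin{equation}\label{lim}
\int\zeta\,d\mu_{k,p}\to\int_{U>0}(f-U)\,dx-\int(1-\zeta)\,d\mu=\Lambda(U)+\int\zeta\,d\mu\quad\mbox{as }k\downarrow0 .
\end{equation}

\begin{lemma}\label{lem3}
Let $f$ be continuous, $\supp f\subset B_R$, $U=J_+f$, and $\kappa>0$. There is a bounded connected open set $O\supset B_R$ such that $U>\kappa$ a.e. in $O\setminus B_R$ and $U\le\kappa$ a.e. outside $O$.
\end{lemma}

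\begin{proof}
We begin with an observation. Let $V,V'\in L^1$ and $V(\cdot+y)\le V'$ a.e. for all $|y|\le\tau$. Let $S=\supp(V-\kappa)^+$. By Fubini's theorem $V'>\kappa$ a.e. in $S+B_\tau$. In particular $S+B_\tau$ has finite measure, so $S$ is compact.

By Corollary~\ref{cor1} this applies with $\tau=1$, $V=U$ and $V'=J_+\bigl(\max_{|y|\le1}f(\cdot+y)\bigr)$. Hence $\supp(U-\kappa)^+$ is compact. It also applies with $V'=U$ and $V=U_\tau:=J_+f_\tau$, where $f_\tau=\min_{|y|\le\tau}f(\cdot+y)$ and $\tau=1/r$, $r\in\N$. Put
$$
S_\tau=\supp(U_\tau-\kappa)^+,\qquad O=B_R\cup\bigcup_\tau(S_\tau+B_\tau).
$$
This set is open and bounded, and $U>\kappa$ a.e. in $O\setminus B_R$. Since $f_\tau\uparrow f$ in $L^1$, we have $U_\tau\uparrow U$ a.e. So $U\le\kappa$ a.e. outside $O$.

Suppose that a component $A$ of $S_\tau+B_\tau$ does not meet $B_R$. Then $f_\tau\le0$ in $A$, and $A\cap S_\tau$ is a nonempty compact set. Choose $0\le\psi\in C_0^1(A)$ equal to $1$ near this set, and use it in (\ref{entR}) for $U_\tau$ with $k=\max b^{-1}(\kappa)$. The corresponding field $X_{k,p}$ vanishes outside $S_\tau$. We obtain
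$$
0\le\int_{A\cap\{U_\tau>\kappa\}}(f_\tau-U_\tau)\,dx<0,
$$
which is absurd. Hence $O$ is connected.
\end{proof}

\begin{proposition}\label{pro5}
Let $f$ be continuous with compact support, $U=J_+f$, and let $W$ be any e.s. of (\ref{R}). Then $\Lambda(W)\le\Lambda(U)$.
\end{proposition}

\begin{proof}
The symbols $\nu$, $X_{k,p}$, $\mu_{k,p}$, $\mu$ refer to $U$, and $X_W$ is the field $X_{0,0}$ of $W$.

\emph{Step 1. Choice of the parameters.} Fix an integer $N>13$ and $\eps>0$. Choose $R$ so that $\supp f\subset B_R$ and
$$
|\div X_W|(\R^2\setminus B_R)<\eps,\qquad\mu(\R^2\setminus B_R)+\int_{\R^2\setminus B_R}|U|\,dx<\eps .
$$
Let $\zeta$ be smooth, $0\le\zeta\le1$, $\zeta=0$ in $B_R$, and $\zeta=1$ outside $B_{R+1}$. For $\kappa>0$ let $k=\max b^{-1}(\kappa)$, $p\in G(k)$, and $\omega=\max\{|z|:z\in G([0,k])\}$. By the continuity of $\varphi$ at zero and by (\ref{lim}), we can fix $\kappa$ so small that
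\begin{equation}\label{small}
\omega\,(\|\nabla\zeta\|_1+R+2)<\eps,\qquad\int\zeta\,d\mu_{k,p}<\Lambda(U)+\eps .
\end{equation}
Let $O$ be the set from Lemma~\ref{lem3} and $K=\Co\bar O$.

There is a convex polygon $P$ with at most $N$ vertices, all of them extreme points of $K$, such that $K$ lies in the interior of a homothetic copy $P'$ of $P$ with ratio $\vartheta=N/(N-13)$. Indeed, this assertion is affine invariant, so by John's theorem \cite{Jo} we may assume $\bar B_1\subset K\subset\bar B_2$. Take as vertices extreme points of $K$ that are farthest in $N$ equally spaced directions. On unit vectors the support functions then satisfy $h_P\ge h_K-4\pi/N\ge(1-4\pi/N)h_K$, and $4\pi<13$.

For a side $I$ of $P$ let $\xi_I$ be its outer unit normal. For $0\le j<k$ put
$$
s_j(\xi)=\max\{z\cdot\xi\ |\ z\in G([j,k])\},\qquad L=\sum_I|I|\,s_0(\xi_I).
$$
Note that $s_0\ge0$ and that $s_j\to s_0$ as $j\downarrow0$.

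\emph{Step 2. The upper bound.} Outside $K$ we have $W\le U\le\kappa$, and hence $X_W\cdot\xi\le s_0(\xi)$ for all $\xi$. Apply the divergence theorem in $P'$ to mollifications of $X_W$. Since $B_R\subset K$, we get
\begin{equation}\label{up}
\Lambda(W)\le\vartheta L+\eps .
\end{equation}

\emph{Step 3. Truncated fields.} Take $j\in(0,k)$ and $p'\in G(j)$. If $j$ is small then $\int_K\zeta\,d\mu_{j,p'}<\eps$, because $K$ is compact and $\int\zeta\,d\mu<\eps$. Fix a side $I=[a,a']$ of $P$ and write $\xi=\xi_I$. Let $\ell$ be the line containing $I$, and let $H^+=H_I^+$ and $H^-$ be the open half-planes bounded by $\ell$, with $\xi$ pointing into $H^+$. Since $\Gamma$ is closed, there is $(l,q)\in\Gamma$ with $j\le l\le k$ and $q\cdot\xi=s_j(\xi)$.

Define $T(v,z)$ to be $p'$ for $v\le j$, $z$ for $j<v\le k$, and $p$ for $v>k$. Put
\begin{align*}
Z&=\zeta\int T\,d\nu=\zeta\,(X_{j,p'}-X_{k,p}+p'),\\
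Y^+&=\zeta\int_{v>l}(T-q)\,d\nu=\zeta\,(X_{l,q}-X_{k,p}),\\
Y^-&=\zeta\int_{v\le l}(q-T)\,d\nu=\zeta\,(X_{l,q}-X_{j,p'}+q-p').
\end{align*}
The field $Z$ does not depend on $I$. All three fields are bounded by $2\omega$, and
$$
\zeta q-Z=Y^--Y^+,\qquad Y^+\cdot\xi\le0\le Y^-\cdot\xi .
$$
By Lemma~\ref{lem3}, $Y^-=0$ a.e. in $O$. By the same lemma, applied at a level below $b(j)$, the field $Y^+$ has compact support. Write $m_k=\zeta\mu_{k,p}$, $m_l=\zeta\mu_{l,q}$, $m_j=\zeta\mu_{j,p'}$. Then
\begin{equation}\label{divs}
\div Z=m_k-m_j+\delta_0,\quad\div Y^+=m_k-m_l+\delta_+,\quad\div Y^-=m_j-m_l+\delta_- .
\end{equation}
As $\zeta f=0$, each of the functions $\delta_0,\delta_\pm$ has $L^1$ norm at most $\int\zeta|U|+2\omega\|\nabla\zeta\|_1\le3\eps$.

The points $a,a'$ belong to $\bar O$, and $O$ is open and connected. So they can be joined by a polygonal path $\gamma\subset K$ that consists of a compact part lying in $O$ and two end segments of total length less than $1/6$.

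We now convolve $\zeta$, the three fields, the measures $m$ and the functions $\delta$ with a mollifier $\varrho_\eta$, keeping the same notation until (\ref{sum}). For small $\eta$ we have $m_j(K)<\eps$, and $Y^-$ vanishes on the part of $\gamma$ inside $O$. Hence $3\int_\gamma|Y^-|\le\omega<\eps$.

\emph{Step 4. The flux through one side.} The divergence theorem in $H^+$ and the sign of $Y^+\cdot\xi$ give
\begin{equation}\label{half}
-\int_IY^+\cdot\xi\le-\int_\ell Y^+\cdot\xi\le m_k(H^+)-m_l(H^+)+3\eps .
\end{equation}
Let $A^\pm$ be the union of the bounded components of $H^\pm\setminus\gamma$. These are polygonal open sets contained in $K$. Every point $x\in I\setminus\gamma$ is the center of a small half-disc lying in $A^+$ or in $A^-$. Otherwise $x$ could be joined to infinity, avoiding $\gamma$, within each of the two half-planes. The resulting line would meet $\ell$ only at $x$ and would separate $a$ from $a'$. This is impossible, since it does not meet $\gamma$.

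The boundaries of $A^\pm$ lie in $\gamma\cup\ell$, and $Y^-\cdot\xi\ge0$. So the divergence theorem in $A^-$ and in $A^+$ yields
\begin{align}\label{pocket}
\int_IY^-\cdot\xi&\le\int_{A^-}\div Y^--\int_{A^+}\div Y^-+3\int_\gamma|Y^-|\nonumber\\
&\le m_j(K)+m_l(H^+)+4\eps\le m_l(H^+)+5\eps .
\end{align}
When we add (\ref{half}) and (\ref{pocket}), the terms with $m_l$ cancel. By (\ref{small}) we also have $\int_I(1-\zeta)|q|\le2(R+2)\omega<2\eps$. Therefore
$$
|I|\,s_j(\xi_I)\le\int_IZ\cdot\xi_I+m_k(H_I^+)+10\eps .
$$

\emph{Step 5. The lower bound.} We sum over the sides and use the first relation in (\ref{divs}):
\begin{equation}\label{sum}
\sum_I|I|\,s_j(\xi_I)\le m_k(P)+\sum_Im_k(H_I^+)+(10N+3)\eps .
\end{equation}
The sets $P$ and $H_I^+$ overlap only inside the closed set $\Sigma=\bigcup_{I\ne I'}(\bar H_I^+\cap\bar H_{I'}^+)$. We claim that $\Sigma\cap K$ consists of the vertices of $P$. Any other point $x\in\Sigma\cap K$ lies outside $P$. The sides $I$ with $x\in\bar H_I^+$ are consecutive, so two of them have a common vertex. This vertex lies in the triangle spanned by $x$ and its two neighbors, although it is an extreme point of $K$. The claim is proved.

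The unmollified measure $\zeta\mu_{k,p}$ is supported in $K$, because $v\le k$ on $\supp\nu_x$ for a.e. $x\notin O$. It has no atoms, so it vanishes on $\Sigma$. Hence, as $\eta\to0$, the upper limit of the terms with $m_k$ in (\ref{sum}) is at most $\int\zeta\,d\mu_{k,p}$. Using (\ref{small}) and then letting $j\to0$, we arrive at
$$
L\le\Lambda(U)+11N\eps .
$$
Together with (\ref{up}) this gives $\Lambda(W)\le\vartheta(\Lambda(U)+11N\eps)+\eps$. Let first $\eps\to0$ and then $N\to\infty$.
\end{proof}

\begin{proposition}\label{pro6}
If $n=2$ and $\varphi$ is locally bounded and continuous at zero then (\ref{R}) has a unique e.s. for each $f\in L^1\cap L^\infty$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor1} it suffices to consider continuous $f$ with compact support. Let $\tilde\Lambda$ be the quantity $\Lambda$ for the reflected equation. For any e.s. $U$ we have $\bar z=\int_{v>0}z\,d\nu+\int_{v<0}z\,d\nu$, and therefore
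$$
\int(f-U)\,dx=\Lambda(U)-\tilde\Lambda(-U).
$$
Proposition~\ref{pro5} gives $\Lambda(J_-f)\le\Lambda(J_+f)$. The largest e.s. of the reflected equation is $-J_-f$, so it also gives $\tilde\Lambda(-J_+f)\le\tilde\Lambda(-J_-f)$. Hence $\int J_+f\le\int J_-f$. Since $J_+f\ge J_-f$, these functions coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{th4}.}

Let $n=d+2$, $d\ge0$. After changing the signs of some coordinates, $\varphi_3,\ldots,\varphi_n$ are nondecreasing. We put
\begin{gather*}
x'=(x_1,x_2),\qquad y=(y_0,y'')=(t,x_3,\ldots,x_n),\qquad E(y)=e^{-y_0-\cdots-y_d},\\
\varphi'=(\varphi_1,\varphi_2),\qquad\beta_0(u)=u,\qquad\beta_m=\varphi_{m+2}\ \ (1\le m\le d),\qquad\beta=\sum_{m=0}^d\beta_m .
\end{gather*}
The function $\beta$ is an increasing homeomorphism of $\R$. The fluxes $\varphi$ and $\varphi'$ have the same set $D$, and the graph $\Gamma$ for $\varphi$ is obtained from that for $\varphi'$ by appending the coordinates $\beta_m(b(v))$, $m\ge1$. Below $|\cdot|_1$ is the norm of $L^1(\R^2_{x'})$.

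By Corollary~\ref{cor1} we may assume that $f$ is continuous and supported in a cube $(-R,R)^n$. We will compare an arbitrary e.s. $u$ with an implicit difference scheme in the variables $y$, by Kuznetsov's method \cite{Ku}.

\emph{Step 1. A weighted estimate.} Use (\ref{ent}) with $b(k)=\pm\kappa$, $\kappa>0$, and the test function $\min(E,\lambda)$, cut off at $t=T$. No cut-off in $x$ is needed, because $\{|u|\ge\kappa\}$ has finite measure in $\Pi_T$. We have $\partial_{y_m}E=-E$. Letting $\lambda\to\infty$ and $\kappa\to0$ and adding the two inequalities, we obtain for a.e. $T$
\begin{equation}\label{wu}
\int_{t=T}|u|E\,dx+\sum_{m=0}^d\int_{\Pi_T}|\beta_m(u)|E\,dtdx\le\int_{t=0}|f|E\,dx .
\end{equation}
Together with the local convergence $u(t,\cdot)\to f$ this implies
\begin{equation}\label{wini}
\esslim_{t\to0}\int|u(t,x)-f(x)|E\,dx=0 .
\end{equation}

\emph{Step 2. The scheme.} Let $\Delta>0$. We define functions $W_i(x')$ for $i=(i_0,i'')\in\Z^{d+1}$, $i_0\ge0$. For $i_0=0$ put $W_i=f(\cdot,\Delta i'')$. Put $W_i=0$ if $\Delta i_m\le-R$ for some $m\ge1$. For the other $i$ define $W_i$ recursively, by requiring that $w=\beta(W_i)$ be the e.s. of
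\begin{equation}\label{scheme}
w+\div_{x'}\bigl(\Delta\,\varphi'(\beta^{-1}(w))\bigr)=F_i:=\sum_{m=0}^d\beta_m(W_{i-e_m}),
\end{equation}
where $e_m$ are the unit coordinate vectors. This e.s. is unique by Proposition~\ref{pro6}. Equation (\ref{scheme}) holds for all $i$ with $i_0\ge1$, and Corollary~\ref{cor1} gives
$$
\sum_m|\beta_m(W_i)|_1=|w|_1\le\sum_m|\beta_m(W_{i-e_m})|_1 .
$$
Multiply by $E(\Delta i)$ and sum over $i_0\ge1$, $i_0+\cdots+i_d\le\lambda$. Only finitely many terms are nonzero. The sum $S$ on the left satisfies $S\le e^{-\Delta}(S+C\Delta^{-d})$. Letting $\lambda\to\infty$, we get for $\Delta<1$
\begin{equation}\label{wW}
\Delta^{d+1}\sum_{i_0\ge1}\sum_m|\beta_m(W_i)|_1E(\Delta i)\le C .
\end{equation}

\emph{Step 3. Comparison with one element of the scheme.} Let $a_i^m(y)=|\beta_m(u(y,\cdot))-\beta_m(W_i)|_1$. These functions are locally integrable by (\ref{wu}). We claim that for $i_0\ge1$
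\begin{equation}\label{disc}
\sum_{m=0}^d\Bigl(\partial_{y_m}a_i^m+\frac{a_i^m-a^m_{i-e_m}}{\Delta}\Bigr)\le0\quad\mbox{in }\D'(\{y_0>0\}).
\end{equation}
The solution $w$ of (\ref{scheme}) is the largest one. So it is the decreasing limit of the solutions $w^r$ from the proof of Theorem~\ref{th2}, which have data $F^r\ge F_i$. There we may take $M\ge\beta(\|u\|_\infty)$. The function $W^r=\beta^{-1}(w^r)$, regarded as independent of $y$, is a supersolution of (\ref{B}) with the source $(F^r-w^r)/\Delta$. Proposition~\ref{pro2} gives
\begin{align*}
&\sum_m\partial_{y_m}(\beta_m(u)-\beta_m(W^r))^++\div_{x'}Q'\le\frac\theta\Delta\sum_m\bigl(\beta_m(W^r)-\beta_m(W_{i-e_m})\bigr)\\
&\qquad\le\frac1\Delta\sum_m\bigl[(\beta_m(u)-\beta_m(W_{i-e_m}))^+-(\beta_m(u)-\beta_m(W^r))^+\bigr].
\end{align*}
The bounded field $Q'$ vanishes unless $w^r(x')\le M$, and this set has finite measure in $\R^2$. So its term disappears after integration over $x'$. Letting $r\to\infty$, we obtain (\ref{disc}) with positive parts in place of absolute values. Since $w$ is also the smallest solution, reflection gives the inequality for the negative parts. Their sum is (\ref{disc}).

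\emph{Step 4. Conclusion.} Let $\sigma\in C_0^\infty((0,1)^{d+1})$, $\sigma\ge0$, $\int\sigma=1$. For $\Delta<\eps<1$ put
$$
\psi_i(y)=(\Delta/\eps)^{d+1}\sigma((y-\Delta i)/\eps)E(y).
$$
Test (\ref{disc}) with $\psi_i$ and sum over $i_0\ge1$. The series converge absolutely by (\ref{wu}) and (\ref{wW}). After a shift of the indices we get
\begin{equation}\label{kuz}
\sum_{i_0\ge1}\sum_m\int a_i^m\Bigl(-\partial_{y_m}\psi_i+\frac{\psi_i-\psi_{i+e_m}}\Delta\Bigr)dy\le\frac1\Delta\sum_{i_0=0}\int a_i^0\psi_{i+e_0}\,dy .
\end{equation}
By Taylor's formula the bracket differs from $\psi_i$ by at most $C_\eps\Delta^{d+2}E(y)$, and it vanishes unless $y-\Delta i\in[0,2\eps]^{d+1}$. By (\ref{wu}) and (\ref{wW}), replacing the bracket by $\psi_i$ changes the left side by at most $C_\eps\Delta$.

Next, $\Delta^{-1}\sum_{i_0=0}\psi_{i+e_0}\le C\eps^{-1}E\,\one_{0<t<2\eps}$. On the support of $\psi_{i+e_0}$ we have $a_i^0\le|u(y,\cdot)-f(\cdot,y'')|_1+|f(\cdot,y'')-f(\cdot,\Delta i'')|_1$ and $|y''-\Delta i''|\le C\eps$. By (\ref{wini}) and the uniform continuity of $f$, the right side of (\ref{kuz}) is at most a quantity $\alpha(\eps)$ that is independent of $\Delta$ and tends to zero with $\eps$. Thus
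$$
\sum_{i_0\ge1}\int|u(y,\cdot)-W_i|_1\psi_i\,dy\le C_\eps\Delta+\alpha(\eps).
$$
The functions $W_i$ do not depend on $u$. Apply this estimate to $u_+$ and to $u_-$, and use the triangle inequality. As $\Delta\to0$, the sum $\sum_{i_0\ge1}\psi_i(y)$ tends to $E(y)$ for $y_0>\eps$. By Fatou's lemma,
$$
\int_{t>\eps}(u_+-u_-)E\,dtdx\le\alpha_+(\eps)+\alpha_-(\eps).
$$
Letting $\eps\to0$, we conclude that $u_+=u_-$. \qed

\subsection{Necessity of the continuity assumption.}

The non-uniqueness found in \cite[Example~3.1]{Pan22} for the Heaviside flux occurs at every jump.

\begin{theorem}\label{th5}
Let $n\ge1$, and suppose that one of the limits $\varphi(c\pm)$ exists and differs from $\varphi(c)$. Then $u_-\ne u_+$ for some $f$ with $f-c\in L^1\cap L^\infty$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem2} we may assume that $c=0$, $\varphi(0)=0$ and $\varphi(0+)=(a,0,\ldots,0)$, $a>0$. Let $K=(0,1)^n$, and fix $0\le\psi\in C_0^1(K)$ with $\int\psi=1$. Choose $\eps>0$ so small that $\omega=\sup_{0<u<3\eps}|\varphi(u)-\varphi(0+)|$ satisfies $\omega\le a/2$ and $4\omega\|\nabla\psi\|_1\le a/2$. Put $f=\eps\one_K$.

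For $0<\delta<\eps$, an e.s. with data $f+\delta$ takes values in $[\delta,2\eps]$. Hence $|\bar z-\varphi(0+)|\le\omega$ for it, and $\int u(t)\psi\ge\eps-t\omega\|\nabla\psi\|_1$. As $\delta\downarrow0$, the largest of these solutions decrease to an e.s. with data $f$. Therefore
$$
\int u_+(t,x)\psi(x)\,dx\ge\eps/2\qquad\mbox{for a.e. }t<4\eps/a .
$$

Now let $s=a/(2\eps)$, let $v_0$ be the midpoint of $b^{-1}(0)$, and take $(v_1,z^1)\in\Gamma$ with $b(v_1)=\eps$. Represent the function $\bar u=\eps\one_{x_1>st}$ by the Dirac mass at $(v_0,0)$ for $x_1<st$ and at $(v_1,z^1)$ for $x_1>st$. The distribution $\partial_t(\bar u-b(k))^-+\div_xX^-_{k,p}$ equals $\delta(x_1-st)$ multiplied by
$$
0\ \mbox{ if }k\le v_0,\qquad sb(k)-p_1\ \mbox{ if }v_0<k\le v_1,\qquad s\eps-z^1_1\ \mbox{ if }k>v_1 .
$$
For $v_0<k\le v_1$ we have either $b(k)=0$ and $p_1\ge0$, or $b(k)\le\eps$ and $p_1\ge a/2$. So all three factors are nonpositive, and $\bar u$ is a supersolution with data $\eps\one_{x_1>0}\ge f$. By (\ref{main}), $u_-\le\bar u$. Thus $u_-\le0$ in $K$ for $t>2\eps/a$, and $u_-\ne u_+$.
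\end{proof}

Theorems~\ref{th4} and~\ref{th5} together give the following criterion.

\begin{corollary}\label{cor2}
Let $n\le2$ and let $\varphi$ be jump continuous. Problem (\ref{C}) has a unique e.s. for every $f$ with $f-c\in L^1\cap L^\infty$ if and only if $\varphi$ is continuous at $c$.
\end{corollary}

\begin{remark}
In the plane, integrability of $f-c$ cannot be dropped from Theorem~\ref{th4}, even for a continuous flux \cite{KrPa1}. We do not know whether the assumption on $\varphi_3,\ldots,\varphi_n$ can be dropped. The obstacle is Step~4 in the proof of Proposition~\ref{pro5}. In the plane a path inside the level set, together with a chord, encloses the pockets $A^\pm$. In higher dimensions a connected level set need not enclose anything.
\end{remark}

\end{document}
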